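\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\gr}{\mathrm{gr}}
\title{Symplectic flexibility ends at Ma\~n\'e's critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\it Abstract: }We consider sublevel sets $\{H\le k\}$ of convex Hamiltonians on twisted cotangent bundles as symplectic manifolds in their own right, and ask where they embed. The magnetic field is an arbitrary closed 2-form. If the base has dimension at least four, we show that an existence $h$-principle holds for equidimensional symplectic embeddings of $\{H\le k\}$ into arbitrary targets if and only if $k$ lies below the Ma\~n\'e critical value $c$ of the universal cover. For $k<c$ the embeddings come from Lagrangian immersions with a single double circle, whose two sheets are separated by a loop of negative action. For $k\ge c$, in every dimension, we prove that the sublevel set is stably non-displaceable in every geometrically bounded, symplectically aspherical manifold in which it is embedded $\pi_1$-injectively.
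\tableofcontents

\section{Introduction}\label{sec:intro}

Cieliebak, Frauenfelder and Paternain \cite{CFP} proposed that Ma\~n\'e's critical value separates two kinds of symplectic topology. They tested this by the way an energy level sits inside its cotangent bundle. Here we give a characterization which does not refer to the cotangent bundle: the critical value is the energy at which the sublevel set stops obeying an $h$-principle.

Let $M$ be a closed connected $n$-manifold with cotangent bundle $\tau\colon T^*M\to M$ and Liouville form $\lambda=p\,dq$. For a closed 2-form $\sigma$ on $M$ we put
$$\om_\sigma=d\lambda+\tau^*\sigma .$$
Let $H\colon T^*M\to\R$ be smooth, proper, bounded below and convex on each fibre, for instance $H=\frac12|p|^2+U(q)$. For $k\ge\min H$ we write
$$D_k=\{H\le k\}.$$
A tilde denotes the lift to the universal cover. The {\em Ma\~n\'e critical value} is
$$c=\inf_\theta\sup_{q\in\wt M}\wt H(q,-\theta_q),$$
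where $\theta$ runs over the primitives of $\wt\sigma$, and $c=\infty$ if there are none. The sign makes the graph $\gr(-\theta)$ Lagrangian, and it is immaterial for mechanical Hamiltonians. By an embedding of a compact set we always mean an embedding of some neighbourhood of it.

{\em Formal data. }
Let $(X,\om)$ be a symplectic manifold of dimension $2n$, compact or not. A {\em formal Lagrangian embedding} is a smooth embedding $f\colon M\to X$ such that $f^*\om$ is exact and $df$ is homotopic, through fibrewise injective bundle maps over $f$, to one with Lagrangian image. A {\em formal target} for $(M,\sigma)$ is a quadruple $(X,\om,\eta,f)$ in which $f$ is a formal Lagrangian embedding and $\eta$ is a closed 2-form on $X$ with $[f^*\eta]=[\sigma]$. The form $\eta$ accounts for the cohomology class of the magnetic field. If $\sigma$ is exact one can take $\eta=0$.

{\em Flexibility. }
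We call a compact set $D\subset(T^*M,\om_\sigma)$ {\em flexible} if for every formal target and all sufficiently small $\eps>0$ there is an embedding $e\colon D\to X$, homotopic to $f\circ\tau$, with
$$e^*(\om+\eps\eta)=\eps\,\om_\sigma .$$
Some rescaling is needed because $X$ may have small volume. The bundle condition on $f$ is also forced on us. Indeed, a section of $T^*M$ is transverse to the Lagrangian fibres, so its differential is homotopic to a Lagrangian one, and this property is preserved by symplectic embeddings.

\begin{theorem}\label{thm:main}
Let $n\ge4$ and let $\sigma$ be any closed 2-form. Then $D_k$ is flexible if and only if $k<c$.
\end{theorem}

In particular, every compact subset of $(T^*M,\om_\sigma)$ is flexible when $c=\infty$, for example when $\sigma$ does not vanish on $\pi_2(M)$.

{\em Rigidity. }
A compact subset $C$ of a symplectic manifold $V$ is {\em stably displaceable} if $C\times S^1$ is displaced from itself by a compactly supported Hamiltonian isotopy of $V\times T^*S^1$. We use the term {\em geometrically bounded} as in \cite{CFP}. Closed symplectic manifolds and twisted cotangent bundles \cite{Lu} are examples. The failure of flexibility for $k\ge c$ comes from the next result, which holds in all dimensions. Note that $D_{k'}$ is homotopy equivalent to $M$ for $k'>c$.

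\begin{theorem}\label{thm:rigid}
Let $(V,\Om)$ be a geometrically bounded symplectic $2n$-manifold with $\Om|_{\pi_2(V)}=0$. Let $k\ge c$ and let $e\colon(D_k,\om_\sigma)\to(V,\Om)$ be a symplectic embedding which is injective on $\pi_1(M)$. Then $e(D_k)$ is not stably displaceable.
\end{theorem}

If the target is itself a twisted cotangent bundle, no rescaling is necessary.

\begin{corollary}\label{cor:cot}
Let $n\ge4$ and $k<c$. Let $N$ be an $n$-manifold, possibly open, with a closed 2-form $\sigma_N$. Let $f\colon M\to(T^*N,d\lambda)$ be a formal Lagrangian embedding with $[f^*\tau^*\sigma_N]=[\sigma]$. Then $f\circ\tau$ is homotopic to a symplectic embedding $(D_k,\om_\sigma)\to(T^*N,\om_{\sigma_N})$.
\end{corollary}

Often a single target already detects the critical value.

\begin{corollary}\label{cor:product}
Let $M=B\times P$ have dimension at least four, where $P$ is simply connected, has dimension $m>0$ and admits a totally real embedding into $\C^m$. Suppose that $\sigma$ is cohomologous to the pullback of a closed 2-form $\sigma_B$ on $B$ which vanishes on $\pi_2(B)$. Then $k<c$ if and only if there is a symplectic embedding
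$$(D_k,\om_\sigma)\to(T^*B,\om_{\sigma_B})\times\C^m$$
which commutes up to homotopy with the projections to $B$.
\end{corollary}

For an illustration take $P=S^3$, which has a totally real embedding into $\C^3$ \cite{AR}, and a closed hyperbolic surface $B$ with its area form. For the kinetic energy of a product metric we have $c=1/2$, as for $B$ itself \cite[Section 5.2]{CFP}. So the embedding exists precisely for $k<1/2$, that is, up to the energy of the horocycle flow.

{\em Earlier work. }
For exact $\sigma$, Paternain, Polterovich and Siburg \cite{PPS} characterized the strict critical value $c_0\ge c$ in terms of closed Lagrangian submanifolds of $D_k$. Non-displaceability of the level $\{H=k\}$ in $T^*M$ for $k\ge c$ was proved in \cite{CFP} when $M$ admits a metric of negative curvature, and conjectured there in general. Merry \cite{Me} proved the conjecture, together with its stable version, by computing Rabinowitz Floer homology. Theorem~\ref{thm:rigid} allows other ambient manifolds. Its proof is Gromov's argument \cite{Gr}, in the form given to it by Oh \cite{Oh}, applied to a non-compact Lagrangian submanifold of a cover.

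Below $c$ we start from the existence of contractible loops of negative action \cite{CIPP,BP}, which is also the basis of Contreras' work on periodic orbits \cite{Co}. The source of flexibility is the theorem of Eliashberg and Murphy on Lagrangian caps \cite{EM}. Ekholm, Eliashberg, Murphy and Smith \cite{EEMS} used it to construct Lagrangian immersions with few transverse double points, and Section~\ref{sec:circle} is a Morse--Bott variant of their construction. A transverse double point is of no use for our purpose, since it survives every perturbation. Along a double circle, however, the two sheets can be separated by their momenta in the direction of the circle. For neighbourhoods of the shape $D_k$ this works as soon as the circle has sufficiently negative action.

\begin{remark}
Our results have three limitations. We prescribe the homotopy class of the embedding but do not keep track of its differential. We make no progress on the existence of periodic orbits on a given subcritical level. Finally, we prove flexibility only for $n\ge4$. In dimension three the loops of negative action may all be knotted, and the proof of Lemma~\ref{lem:isotopy} breaks down.
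\end{remark}

\begin{question}
Does Theorem~\ref{thm:main} hold for $n=3$?
\end{question}

\section{Ma\~n\'e's critical value}\label{sec:mane}

In this section we extract the two consequences of the definition of $c$ that we need. The first two lemmas are versions of arguments from \cite{CIPP,BP}. We fix a Riemannian metric on $M$ and write $S^1=\R/\mathbb Z$.

\subsection{Primitives with bounded derivatives}

\begin{lemma}\label{lem:smooth}
Let $\theta$ be the sum of a smooth primitive of $\wt\sigma$ and the differential of a locally Lipschitz function, and suppose that $\wt H(q,-\theta_q)\le k$ almost everywhere. Then for each $\delta>0$ there is a smooth primitive $\theta'$ of $\wt\sigma$ with $\wt H(q,-\theta'_q)\le k+\delta$, each of whose covariant derivatives is bounded.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many relatively compact coordinate balls. Choose a subordinate partition of unity and a primitive of $\sigma$ near the closure of each ball. Lift these data to $\wt M$ and denote the lifts by $U_a,\chi_a,\theta_a$. On $U_a$ we have $\theta=\theta_a+dw_a$. Since $\theta$ is bounded, the functions $w_a$ have a common Lipschitz constant. Let $w_a^r$ be the mollification of $w_a$ at scale $r$ in the given coordinates. For small $r$ it is defined near the support of $\chi_a$. Put
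\begin{equation}\label{eq:smooth}
\theta'=\theta+d\sum_a\chi_a(w_a^r-w_a)
=\sum_a\chi_a(\theta_a+dw_a^r)+\sum_a(w_a^r-w_a)\,d\chi_a .
\end{equation}
Because $\sum d\chi_a=0$, near a point $x\in U_b$ the last sum equals
$$\sum_a\bigl(w_a^r-(w_a-w_b)-w_b(x)\bigr)d\chi_a .$$
Here $w_a-w_b$ is smooth, with differential $\theta_b-\theta_a$. Hence $\theta'$ is a smooth primitive of $\wt\sigma$, and for fixed $r$ each of its derivatives is bounded independently of $x$.

The last sum in \eqref{eq:smooth} is $O(r)$. The value of $\theta_a+dw_a^r$ at $q$ differs by $O(r)$ from an average of values of $\theta$ at points $O(r)$-close to $q$. Since $H$ is fibrewise convex and uniformly continuous on compact sets, we get $\wt H(q,-\theta'_q)\le k+\delta$ for all $q$ once $r$ is small.
\end{proof}

\subsection{Loops of negative action}

A {\em majorant} of a compact set $D\subset T^*M$ is a continuous function $h\colon TM\to\R$ with $h(sv)=sh(v)$ for $s\ge0$ and
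$$p(v)\le h(v)\qquad\text{for all }(q,p)\in D,\ v\in T_qM .$$
The {\em action} of a smooth disc $u\colon\D\to M$ with boundary loop $\gamma$ is
$$A_h(u)=\int_{S^1}h(\dot\gamma)\,ds+\int_\D u^*\sigma .$$

\begin{lemma}\label{lem:negative}
If $k<c$, there are a majorant $h$ of $D_k$ and a disc $u$ with $A_h(u)<0$.
\end{lemma}

\begin{proof}
Suppose first that $D_k$ misses a fibre, and hence all fibres over some ball. For $R$ large and any 1-form $\alpha$ supported in this ball, $h(v)=R|v|+\alpha(v)$ is a majorant. Take an embedded disc in the ball and choose $\alpha$ with sufficiently negative integral over its boundary.

Now suppose that $D_k$ meets every fibre. Pick $k'\in(k,c)$ and let
$$h(v)=\max\{p(v):H(q,p)\le k'\},\qquad v\in T_qM.$$
The set $\{H<k'\}$ is dense in each fibre of the compact set $D_{k'}$, so $h$ is continuous. Thus it is a majorant of $D_k$.

Assume that $A_h(u)\ge0$ for all discs. Discs with constant boundary show that $\sigma$ vanishes on $\pi_2(M)$, so $\wt\sigma=d\theta_0$. The integral of $\wt h+\theta_0$ over every closed curve in $\wt M$ is then nonnegative. Let $w(x)$ be the infimum of the integrals of $\wt h+\theta_0$ over paths from a base point to $x$. This function is finite, and $w(y)-w(x)$ is at most the integral over any path from $x$ to $y$. So $w$ is locally Lipschitz and $dw\le\wt h+\theta_0$ wherever it is differentiable. By convexity this means that $dw-\theta_0$ takes values in $\wt D_{k'}$. Lemma~\ref{lem:smooth}, applied to $\theta_0-dw$, gives $c\le k'$, a contradiction.
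\end{proof}

\begin{lemma}\label{lem:isotopy}
Let $n\ge4$ and suppose that some disc has negative action $A_h$. Let $\gamma_1,\gamma_2$ be disjoint embedded circles in $M$ and let $u_1$ be a disc with boundary $\gamma_1$. Then for every $C\in\R$ there is an isotopy $\phi_t$ of $M$, starting at the identity and fixed near $\gamma_2$, with $A_h(\phi_1\circ u_1)<-C$.
\end{lemma}

\begin{proof}
Let $A_h(u)<0$ and join $\gamma_1$ to the boundary of $u$ by a path. Consider the loop which runs through $\gamma_1$, along the path, $\ell$ times around the boundary of $u$, and back along the path. Capping it by $u_1$ and $\ell$ copies of $u$ gives a disc $u'$ with
$$A_h(u')=A_h(u_1)+\ell A_h(u)+\mathrm{const}.$$
Fix $\ell$ so large that $A_h(u')<-C-1$.

Any two maps $\D\to M$ are homotopic. Let $\Gamma\colon[0,1]\times S^1\to M$ be the boundary of a smooth homotopy from $u_1$ to $u'$. After a $C^\infty$-small perturbation of $\Gamma$, fixed at $t=0$, each $\Gamma(t,\cdot)$ is an embedding into $M\setminus\gamma_2$. Indeed, a zero of the derivative, a double point and an intersection with $\gamma_2$ each impose $n\ge4$ equations on at most three variables. Extend this isotopy of circles to an isotopy $\phi_t$ with compact support in $M\setminus\gamma_2$.

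By Stokes' theorem, the change of the $\sigma$-area of a disc during a homotopy is the $\sigma$-area swept out by its boundary. So $A_h(\phi_1\circ u_1)$ differs from $A_h(u')$ by less than $1$ if the perturbation is small.
\end{proof}

\section{Lagrangian immersions with a double circle}\label{sec:circle}

\begin{definition}
A Lagrangian immersion $j\colon M\to X$ has a {\em single double circle} if there are disjoint contractible embedded circles $\gamma_1,\gamma_2\colon S^1\to M$ such that
\begin{itemize}
\item the pairs of distinct points with the same image are exactly $\{\gamma_1(s),\gamma_2(s)\}$, $s\in S^1$;
\item the intersection is clean, i.e.\ the tangent spaces of the two sheets at $j(\gamma_1(s))$ meet in the tangent line of the circle.
\end{itemize}
\end{definition}

The aim of this section is

\begin{proposition}\label{prop:circle}
For $n\ge4$, every formal Lagrangian embedding $f\colon M\to X$ is homotopic to a Lagrangian immersion with a single double circle.
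\end{proposition}

\subsection{Stabilizations and caps}

We recall two known results. Two Legendrian embeddings are {\em formally isotopic} if they are joined by a smooth isotopy whose differentials can be deformed, relative to the ends and through injective bundle maps, to Legendrian ones. Looseness \cite{Mu} enters only as the link between the two theorems below, so we omit its definition.

Let $\Lambda$ be a connected Legendrian submanifold of a contact manifold of dimension $2n-1\ge5$. Each point of $\Lambda$ has a neighbourhood contactomorphic to $(\R^{2n-1},\ker(dz-y\,dx))$ in which the front of $\Lambda$ is a cusp, with two branches over $\{x_1>0\}$. After a diffeomorphism of $(x,z)$-space preserving $x$, the branches are $z=0$ and $z=1$ over a ball $Q\subset\{x_1>0\}$. Let $g\ge0$ be a function with compact support in $Q$ for which $1$ is a regular value, and suppose that $U=\{g\ge1\}$ is nonempty. Replacing the branch $z=0$ by $z=g(x)$ gives an embedded Legendrian submanifold, the {\em $U$-stabilization} of $\Lambda$.

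\begin{theorem}[\cite{CE,Mu}, see {\cite[Section 2]{EEMS}}]\label{thm:stab}
The $U$-stabilization of $\Lambda$ is loose. If $\chi(U)=0$, it is formally isotopic to $\Lambda$.
\end{theorem}

The next statement is the special case of \cite[Theorem 2.2]{EM} in which the negative Liouville end is a punctured Darboux ball.

\begin{theorem}[Eliashberg--Murphy]\label{thm:caps}
Let $n\ge4$, $q_0\in M$, and let $o$ be the centre of a Darboux ball in $(X,\om)$. Let $f'\colon M\setminus\{q_0\}\to X\setminus\{o\}$ be a proper embedding which near $q_0$ is the cone over a loose Legendrian sphere in $S^{2n-1}$. Suppose that $f'^*\om$ has a compactly supported primitive, and that $df'$ is connected to a Lagrangian bundle map by a compactly supported homotopy of injective bundle maps. Then $f'$ is isotopic with compact support to a Lagrangian embedding.
\end{theorem}

The primitive of $f'^*\om$ supplies the relative cohomology class which is called $A$ in \cite{EM}.

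\subsection{An immersed filling}

Let $\Lambda_0=\R^n\cap S^{2n-1}$ be the standard Legendrian sphere.

\begin{lemma}\label{lem:model}
For $n\ge3$ there is a Lagrangian immersion $\kappa\colon\R^n\to\C^n$ with a single double circle which outside a compact set is the cone over a loose Legendrian sphere $\Lambda_1$ formally isotopic to $\Lambda_0$.
\end{lemma}

\begin{proof}
Take a chart for $\Lambda_0$ as above. It lifts to a symplectic embedding of
$$\bigl((0,\infty)\times\R^{2n-1},\ d(t(dz-y\,dx))\bigr)$$
into $\C^n\setminus\{0\}$ which sends the $t$-lines to rays. Over $Q$, the plane $\R^n$ consists of the lower sheet $\{y=0,z=0\}$ and the upper sheet $\{y=0,z=1\}$.

Let $S\subset Q$ be a round circle. Let $g\ge0$ be a bump function of the distance to $S$, with a Morse--Bott maximum of value $2$ along $S$ and no other critical points in $\{g>0\}$. Then $U=\{g\ge1\}$ is a tubular neighbourhood of $S$, so $\chi(U)=0$. Let $\Lambda_1$ be the $U$-stabilization of $\Lambda_0$. It has the required properties by Theorem~\ref{thm:stab}.

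Choose a smooth function $a\colon(0,\infty)\to[0,\infty)$ such that
\begin{itemize}
\item $a(t)=0$ for $t\le1$;
\item $a$ takes the value $1/2$ at exactly one point $t_0$, and $a'(t_0)>0$;
\item $b(t):=\int_0^ta$ equals $t$ for large $t$.
\end{itemize}
Thus $a$ rises above $1$ and then returns to $1$. Replace the lower sheet by
\begin{equation}\label{eq:sheet}
y=\frac{b(t)}{t}\,dg(x),\qquad z=a(t)g(x).
\end{equation}
On this sheet $t(dz-y\,dx)=t\,d(ag)-b\,dg$. This form is closed because $b'=a$. So we obtain a Lagrangian immersion $\kappa$ of $\R^n$. It is the inclusion near the origin and the cone over $\Lambda_1$ for large $t$.

Self-intersections occur exactly where \eqref{eq:sheet} meets the upper sheet, that is, where $ag=1$ and $b\,dg=0$. The first equation forces $g>0$ and $b>0$. Hence $x\in S$ and $t=t_0$. At such a point the differential of $(t,x)\mapsto(y,z)$ is
$$(\hat t,\hat x)\mapsto\Bigl(\frac{b(t_0)}{t_0}\,\mathrm{Hess}\,g(\hat x),\ 2a'(t_0)\hat t\Bigr),$$
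whose kernel is the tangent line of $S$. So the intersection is clean.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
After an isotopy, $f$ is the inclusion $\R^n\subset\C^n$ near a point $q_0$, in a Darboux ball centred at $o=f(q_0)$. The space of injective linear maps $\R^n\to\C^n$ is simply connected, and the Lagrangian ones form a connected subspace. We may therefore assume that the homotopy from $df$ to a Lagrangian bundle map is constant near $q_0$.

In a small spherical shell around $o$ insert the trace of a formal isotopy from $\Lambda_1$ (inside) to $\Lambda_0$ (outside), and continue inwards by the cone over $\Lambda_1$. The differential of the trace is homotopic to the sum of the radial direction and the differential of the isotopy, hence to a Lagrangian bundle map. The resulting embedding $f'$ of $M\setminus\{q_0\}$ extends to a continuous map on $M$ homotopic to $f$. As $H^2_c(M\setminus\{q_0\})=H^2(M)$, the form $f'^*\om$ has a compactly supported primitive.

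Theorem~\ref{thm:caps} turns $f'$ into a proper Lagrangian embedding. It meets a sufficiently small ball around $o$ exactly in the cone over $\Lambda_1$. Replace the tip of this cone by a dilated copy of $\kappa$ whose non-conical part lies in that ball. This gives a Lagrangian immersion of $M$, homotopic to $f$, whose only self-intersections are those of $\kappa$. The two circles lie in a ball around $q_0$, so they are contractible.
\end{proof}

\section{Separating the sheets}\label{sec:separate}

\begin{proposition}\label{prop:separate}
Let $j\colon M\to(X,\om)$ be a Lagrangian immersion with a single double circle $(\gamma_1,\gamma_2)$. Let $\eta$ be a closed 2-form on $X$ and $\beta$ a 1-form on $M$ with $d\beta=j^*\eta-\sigma$. Let $D\subset T^*M$ be compact, and suppose that
\begin{equation}\label{eq:gap}
(p_1-\beta)(\dot\gamma_1(s))<(p_2-\beta)(\dot\gamma_2(s))
\end{equation}
whenever $s\in S^1$ and $(\gamma_1(s),p_1),(\gamma_2(s),p_2)\in D$. Then for all small $\eps>0$ there is an embedding $e_\eps\colon D\to X$, homotopic to $j\circ\tau$, with $e_\eps^*(\om+\eps\eta)=\eps\,\om_\sigma$.
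\end{proposition}

\begin{proof}
\textbf{Step 1: }{\em Construction of an immersion.}
By Weinstein's neighbourhood theorem, $j$ extends to an immersion $\Phi$ of a closed disc bundle in $T^*M$ with $\Phi^*\om=d\lambda$. The fibrewise homotopy formula gives
$$\Phi^*\eta=\tau^*j^*\eta+d\nu,\qquad|\nu_{(q,p)}|=O(|p|).$$
For small $\eps$ the forms
$$\Om_t=d\lambda+\eps\,\tau^*j^*\eta+t\eps\,d\nu,\qquad t\in[0,1],$$
are symplectic, and $\Om_1=\Phi^*(\om+\eps\eta)$. The Moser vector field $Z_t$ defined by $i_{Z_t}\Om_t=-\eps\nu$ has size $O(\eps|p|)$. Its time-one map $\Psi_\eps$ is defined on a smaller disc bundle independent of $\eps$. It moves points by $O(\eps|p|)$ and satisfies $\Psi_\eps^*\Om_1=\Om_0$.

The map $m_\eps(q,p)=(q,\eps(p-\beta_q))$ satisfies
$$m_\eps^*\Om_0=\eps\,(d\lambda-\tau^*d\beta+\tau^*j^*\eta)=\eps\,\om_\sigma .$$
So for small $\eps$ the composition $e_\eps=\Phi\circ\Psi_\eps\circ m_\eps$ is an immersion of a neighbourhood of $D$. It has the required pullback and homotopy class. In local coordinates on $X$ we have, uniformly on $D$,
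\begin{equation}\label{eq:taylor}
e_\eps(q,p)=j(q)+\eps\,d\Phi_{(q,0)}(p-\beta_q)+O(\eps^2),
\end{equation}
where $p-\beta_q$ is regarded as a vertical tangent vector.

\medskip
\textbf{Step 2: }{\em For small $\eps$ the map $e_\eps$ is injective on $D$.}
Otherwise there are $\eps_i\to0$ and distinct points $x_i,x_i'\in D$ with $e_{\eps_i}(x_i)=e_{\eps_i}(x_i')$. We may assume that $x_i\to(q_1,p_1)$ and $x_i'\to(q_2,p_2)$ in $D$. Then $j(q_1)=j(q_2)$. Moreover $q_1\ne q_2$, because $\Psi_\eps\circ m_\eps$ is injective and $\Phi$ is injective near $(q_1,0)$. After exchanging the two sequences if necessary, $q_1=\gamma_1(s)$ and $q_2=\gamma_2(s)$ for some $s$.

Put $z=j(q_1)$ and $\xi=dj(\dot\gamma_1(s))=dj(\dot\gamma_2(s))$. Since the intersection is clean, there are coordinates centred at $z$ in which both sheets are linear subspaces. These subspaces are Lagrangian for the constant form $\om_z$ and contain $\xi$. Hence the linear function $G=\om_z(\cdot,\xi)$ vanishes identically on both sheets. From \eqref{eq:taylor} and $\Phi^*\om=dp\wedge dq$ we obtain
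\begin{align*}
\eps_i^{-1}G(e_{\eps_i}(x_i))&\longrightarrow(p_1-\beta)(\dot\gamma_1(s)),\\
\eps_i^{-1}G(e_{\eps_i}(x_i'))&\longrightarrow(p_2-\beta)(\dot\gamma_2(s)).
\end{align*}
The left-hand sides agree, which contradicts \eqref{eq:gap}.

An immersion which is injective on a compact set is an embedding near that set. This proves the proposition.
\end{proof}

\section{Lagrangian submanifolds of covers}\label{sec:cover}

Let $(W,\Om)$ be geometrically bounded and let $\widehat W\to W$ be a cover, with the lifted symplectic form, metric and almost complex structure $J$. We call a properly embedded Lagrangian submanifold $L\subset\widehat W$ {\em uniform} if it projects into a compact subset of $W$ and has the following property for some $r>0$. For every $x\in L$, the intersection of $L$ with the $r$-ball around $x$ is, in normal coordinates, a graph over a domain in $T_xL$, and the derivatives of each order of this graph are bounded independently of $x$. For such $L$ the monotonicity lemma for holomorphic curves with boundary on $L$ holds with uniform constants \cite[Section 4]{Si}.

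\begin{proposition}\label{prop:gromov}
Let $L\subset\widehat W$ be a nonempty uniform Lagrangian submanifold such that $\Om$ vanishes on $\pi_2(\widehat W,L)$. Then no compact subset of $W$ containing the projection of $L$ is displaceable.
\end{proposition}

\begin{proof}
We follow the proof for closed Lagrangian submanifolds \cite{Gr,Oh}. The only point that needs attention is that the curves stay in a compact set.

Suppose that the time-one map of a compactly supported Hamiltonian $F$ displaces such a set $C$. By the Arzel\`a--Ascoli theorem there is $\delta_0>0$ such that every path $x\colon[0,1]\to W$ with both ends in $C$ satisfies
\begin{equation}\label{eq:delta}
\int_0^1|\dot x-X_{F_t}(x)|^2dt\ge\delta_0 .
\end{equation}
Here and below norms are taken in the metric $\Om(\cdot,J\cdot)$. We lift $F$ to $\widehat W$. Choose a smooth family of functions $\rho_R\colon\R\to[0,1]$, $R\ge0$, supported in $[-R-1,R+1]$, with $s\rho_R'(s)\le0$, $\rho_0=0$, and $\rho_R=1$ on $[-R,R]$ for $R\ge1$.

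Identify the strip $\R\times[0,1]$ conformally with $\D\setminus\{\pm1\}$ and fix $x_0\in L$. Let $\mathcal M$ be the space of pairs $(R,v)$, where $v\colon(\D,\p\D)\to(\widehat W,L)$ is smooth and homotopically trivial, $v(-1)=x_0$, and
$$\p_sv+J\bigl(\p_tv-\rho_R(s)X_{F_t}(v)\bigr)=0$$
on the strip. This is a Fredholm problem of index one. Since $\int v^*\Om=0$, the usual energy identity gives
$$\iint|\p_sv|^2\,ds\,dt\le\|F\|:=\int_0^1(\max F_t-\min F_t)\,dt .$$
Applying \eqref{eq:delta} to the projections of the paths $v(s,\cdot)$ we find $2R\delta_0\le\|F\|$ whenever $R\ge1$. So $R$ is bounded on $\mathcal M$. As $X_F$ is bounded, $\iint|dv|^2$ is bounded on $\mathcal M$ as well.

The graph of $v$ is a disc in $\D\times\widehat W$ with boundary on $\p\D\times L$. It is holomorphic for an almost complex structure which depends only on $R$ and is lifted from $\D\times W$. For bounded $R$ these structures are uniformly tamed by the sum of $\Om$ and a large multiple of the area form of $\D$. The graphs have bounded area, so by monotonicity they have bounded diameter. Since $v(-1)=x_0$, all the maps $v$ take values in one compact subset of $\widehat W$.

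There are no holomorphic spheres or discs to bubble off, because $\Om$ vanishes on $\pi_2(\widehat W,L)$. Thus $\mathcal M$ is compact. For $R=0$ the only solution is the constant map $x_0$, and it is regular. A small generic perturbation of the equation, fixed near $R=0$, therefore yields a compact one-dimensional manifold with exactly one boundary point. This is impossible.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:rigid}}

Suppose that $e(D_k)\times S^1$ is displaceable in $W=V\times T^*S^1$. For small $\delta>0$ the embedding $e$ is defined near $D'=D_{k+3\delta}$, and $e(D')\times S^1$ is still displaceable. Since $k\ge c$, Lemma~\ref{lem:smooth} gives a primitive $\theta$ of $\wt\sigma$ with bounded derivatives such that $\gr(-\theta)\subset\wt D_{k+2\delta}$.

Because $e$ is injective on $\pi_1(D')=\pi_1(M)$, it lifts to an embedding $\wt e\colon\wt D'\to\wt V$ onto a component of the preimage of $e(D')$. Put
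$$L=\wt e\bigl(\gr(-\theta)\bigr)\times S^1\ \subset\ \widehat W=\wt V\times T^*S^1 .$$
This is a properly embedded Lagrangian submanifold. The map $\wt e$ is the lift of an embedding of a compact set, and $D_{k+2\delta}$ lies in the interior of $D'$. So balls of a fixed radius around points of $\wt e(\gr(-\theta))$ lie in the image of $\wt e$, and on them $\wt e^{-1}$ and its inverse have uniformly bounded derivatives. Together with the bounds on $\theta$, this shows that $L$ is uniform.

The group $\pi_1(L)=\mathbb Z$ injects into $\pi_1(\widehat W)$. Hence every class in $\pi_2(\widehat W,L)$ comes from $\pi_2(\widehat W)=\pi_2(V)$ and has area zero. As $L$ projects into $e(D')\times S^1$, we have a contradiction with Proposition~\ref{prop:gromov}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}

{\bf The case $k<c$. }
Let $(X,\om,\eta,f)$ be a formal target. Take the majorant $h$ of Lemma~\ref{lem:negative} and the immersion $j$ of Proposition~\ref{prop:circle}, with double circle $(\gamma_1,\gamma_2)$. Let $u_1$ be a disc bounded by $\gamma_1$, and $u_2$ a disc bounded by $\gamma_2$ with its orientation reversed. Set
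$$C=A_h(u_2)-\int_\D u_1^*j^*\eta-\int_\D u_2^*j^*\eta .$$
Let $\phi=\phi_1$ be given by Lemma~\ref{lem:isotopy} for this $C$. Replace $j,\gamma_i,u_i$ by $j\circ\phi^{-1},\phi\circ\gamma_i,\phi\circ u_i$. The maps $j\circ u_i$ do not change. Nor does $A_h(u_2)$, since the boundary of $u_2$ stays fixed during the isotopy. So $C$ is unchanged, and now
$$A_h(u_1)+C<0 .$$

Since $j$ is homotopic to $f$, there is a 1-form $\beta$ with $d\beta=j^*\eta-\sigma$. Consider the function on $S^1$ given by
$$\mu=h(\dot\gamma_1)+h(-\dot\gamma_2)-\beta(\dot\gamma_1)+\beta(\dot\gamma_2).$$
By Stokes' theorem its mean value is
$$\bar\mu=\int h(\dot\gamma_1)+\int h(-\dot\gamma_2)-\int_\D u_1^*d\beta-\int_\D u_2^*d\beta=A_h(u_1)+C<0 .$$
Choose a smooth function $\psi$ on $M$ which vanishes near $\gamma_2$ and for which $d\psi(\dot\gamma_1)$ is uniformly close to $\mu-\bar\mu$. After replacing $\beta$ by $\beta+d\psi$ we have $\mu<0$ everywhere. For $(\gamma_1(s),p_1),(\gamma_2(s),p_2)\in D_k$ it follows that
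$$(p_1-\beta)(\dot\gamma_1(s))-(p_2-\beta)(\dot\gamma_2(s))\le\mu(s)<0 .$$
This is \eqref{eq:gap}, and Proposition~\ref{prop:separate} provides the embeddings. Hence $D_k$ is flexible.

\medskip
{\bf The case $k\ge c$. }
We exhibit a formal target for which no embedding exists when $\eps$ is small. We use the theorem of Laudenbach--Sikorav \cite{LS} and Polterovich \cite{Po}: a closed connected half-dimensional submanifold of a symplectic manifold is displaceable if it is not Lagrangian and its normal bundle has a nowhere vanishing section.

Choose a 1-form $\alpha$ on $M$ which is not closed. The theorem applies to $\gr(\alpha)\times S^1$ in the untwisted cotangent bundle $T^*M\times T^*S^1$, since the normal bundle is $T^*(M\times S^1)$. So there are a relatively compact open neighbourhood $X$ of $\gr(\alpha)$ and a compactly supported Hamiltonian whose time-one map displaces $\overline X\times S^1$. The flow of a fixed Hamiltonian depends continuously on the symplectic form. Therefore $\overline X$ is stably displaceable in $(T^*M,\om_{\eps\sigma})$ for all small $\eps$.

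The quadruple $(X,d\lambda,\tau^*\sigma,\alpha)$ is a formal target. If $D_k$ were flexible, we would get for small $\eps$ a symplectic embedding
$$e\colon(D_k,\om_\sigma)\to(T^*M,\eps^{-1}\om_{\eps\sigma})$$
with image in $X$ and homotopic to $\alpha\circ\tau$. It would be injective on $\pi_1(M)$, with stably displaceable image. The target is geometrically bounded, and its symplectic form vanishes on $\pi_2$ because $c<\infty$. This contradicts Theorem~\ref{thm:rigid}. \hfill$\square$

\subsection{Proof of Corollaries \ref{cor:cot} and \ref{cor:product}}

For Corollary~\ref{cor:cot}, apply Theorem~\ref{thm:main} to the formal target $(T^*N,d\lambda,\tau^*\sigma_N,f)$ and compose with fibrewise multiplication by $1/\eps$. The latter map pulls $\om_{\sigma_N}$ back to $\eps^{-1}(d\lambda+\eps\tau^*\sigma_N)$.

For Corollary~\ref{cor:product}, note that a totally real embedding $P\to\C^m$ is a formal Lagrangian embedding, because its complexified differential is homotopic through isomorphisms to a unitary one. Its product with the zero section of $T^*B$ satisfies the hypotheses of Corollary~\ref{cor:cot} with $N=B\times\R^m$. This gives the embedding for $k<c$.

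Conversely, let $k\ge c$. An embedding as in the statement would be injective on $\pi_1(M)=\pi_1(B)$. The manifold $(T^*B,\om_{\sigma_B})\times\C^m$ is geometrically bounded, its symplectic form vanishes on $\pi_2$, and all its compact subsets are displaceable. So Theorem~\ref{thm:rigid} rules out such an embedding. \hfill$\square$

\end{document}
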